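\documentclass[12pt,leqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[width=6.4in,height=8.5in]{geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbf P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cC}{\mathscr C}
\newcommand{\db}{\overline\partial}
\newcommand{\bd}{\mathbf d}
\newcommand{\bH}{\mathbf H}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Bs}{Bs}
\DeclareMathOperator{\divi}{div}

\begin{document}

\title[Sharp universality for zeros of random sections]{Sharp universality for zeros of random holomorphic sections in every codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

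\begin{abstract}
We study random holomorphic sections of singular Hermitian line bundles, with no regularity assumption on the law of the coefficients. For powers of a positively curved bundle and i.i.d.\ coefficients, we give necessary and sufficient conditions for the common zeros of $k$ sections to equidistribute in every orthonormal basis, in probability or almost surely. The conditions do not depend on $k$. We also extend the Dinh--Sibony deviation estimate to discrete coefficients. For sequences of line bundles on normal K\"ahler spaces, we remove the small ball and domination hypotheses from a theorem of Bayraktar, Coman and Marinescu.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about the limit distribution of zeros, and of common zeros, of random holomorphic sections whose coefficients may have atoms. For i.i.d.\ coefficients we determine exactly which laws lead to equidistribution.

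Shiffman and Zelditch \cite{SZ} proved that the zeros of Gaussian sections of high powers of a positive line bundle equidistribute with respect to the curvature. Dinh and Sibony \cite{DS} obtained a speed of convergence in every codimension, and singular metrics were treated in \cite{CM,DMM,CMM}. Bayraktar, Coman and Marinescu \cite{BCM} showed that the limit is the same for many non-Gaussian measures. We use their geometric setting, with one hypothesis omitted:

\smallskip
(A1) $(X,\omega)$ is a connected compact normal K\"ahler space of dimension $n\geq1$.

\smallskip
(A2) $(L_p,h_p)$, $p\ge1$, are singular Hermitian holomorphic line bundles on $X$ such that $c_1(L_p,h_p)\geq a_p\omega$, with $0<a_p\to\infty$. We put $A_p=\int_Xc_1(L_p,h_p)\wedge\omega^{n-1}$.

\smallskip
Let $H_p$ be the space of holomorphic sections of $L_p$ with $\|s\|_p^2=\int_X|s|_{h_p}^2\,\omega^n/n!<\infty$. Let $S^p_1,\dots,S^p_{d_p}$ be an orthonormal basis, which identifies $H_p$ with $\C^{d_p}$. We write $P_p=\sum_j|S_j^p|^2_{h_p}$ for the Bergman kernel function, $\gamma_p=c_1(L_p,h_p)+\frac12dd^c\log P_p$ for the Fubini--Study current, and $\Bs_p$ for the base locus of $H_p$. Here $dd^c=\frac i\pi\partial\db$.

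The main theorem of \cite{BCM} concerns probability measures $\sigma_p$ on $H_p$ with the following property:

\smallskip
(B) For some $\nu\geq1$ and all unit vectors $u\in\C^{d_p}$, $\int|\log|\langle a,u\rangle||^\nu\,d\sigma_p(a)\leq C_p$.

\smallskip\noindent
It states that $A_p^{-1}([s_p=0]-c_1(L_p,h_p))\to0$ in expectation, almost surely along a subsequence, or almost surely, according as $C_pA_p^{-\nu}$ tends to $0$, has lower limit $0$, or is summable. In the last two cases $A_p^{-1}\log|s_p|_{h_p}\to0$ in $L^1$ as well. For singular $X$ it also assumes that all the currents $c_1(L_p,h_p)/A_p$ are dominated by a single one. Condition (B) fails for every i.i.d.\ law with an atom, such as random signs.

Our first theorem replaces (B) by a deterministic statement. If $s_p=\sum_j\xi_jS_j^p$ is random, we set
\[\cQ_p(\eta)=\max_j\,\sup_{z\in\C}\Prob(|\xi_j-z|\leq\eta).\]
For copies of a nonconstant variable, $\cQ_p(\eta)$ is a constant less than $1$ once $\eta$ is small.

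\begin{Theorem}\label{T1}
Assume (A1), (A2), and let $\varepsilon>0$. There exist $\delta>0$ and $M$ such that for all large $p$ there are linear subspaces $W_1,\dots,W_M\subset H_p$, of codimension at least $\delta a_p^n$, with the following property:
\begin{equation}\label{e:det}
\|s\|_p\leq e^{\delta A_p},\quad \min_i\dist(s,W_i)>e^{-\delta A_p}
\quad\Longrightarrow\quad\int_X\big|\log|s|_{h_p}\big|\,\omega^n\leq\varepsilon A_p.
\end{equation}
Let $\mathcal B_p$ be the set of sections for which the last inequality fails. Then for large $p$:

(i) Under (B), $\sigma_p(\mathcal B_p)\leq C(\varepsilon,\nu)\,C_pA_p^{-\nu}$. All the conclusions of \cite[Theorem 1.1]{BCM} hold without the domination hypothesis.

(ii) If the coefficients of $s_p$ are independent, then
\[\Prob\big(s_p\in\mathcal B_p,\ \|s_p\|_p\leq e^{\delta A_p}\big)\leq M\,\cQ_p\big(e^{-\delta A_p/2}\big)^{\delta a_p^n}.\]
\end{Theorem}

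Connectedness is only a convenience here: the proof uses $A_p$ as an upper bound for the mass, and can be run on each component. For $(L_p,h_p)=(L^p,h^p)$ and bounded nonconstant i.i.d.\ coefficients, (ii) gives $\Prob(s_p\in\mathcal B_p)\leq e^{-cp^n}$. The power $p^n$ cannot be improved in general, since $\Prob(s_p=0)=\Prob(\xi_1=0)^{d_p}$.

We turn to common zeros. We denote by $[s^1=\dots=s^k=0]$ the current of integration, with multiplicities, over the common zero set. It is taken to be $0$ if this set has codimension less than $k$. A proper intersection requires the base locus to have codimension at least $k$, and then $\gamma_p^k$ is well defined \cite{D3}.

\begin{Theorem}\label{T2}
Assume (A1), (A2), with $X$ smooth, and let $0<\kappa<1$. There exist $C,c>0$ such that the following holds for all large $p$. Let $1\leq k\leq n$ and let $U\subset X$ be open with $\dim(\Bs_p\cap U)\leq n-k$. Let $s^1,\dots,s^k\in H_p$ be random sections whose $kd_p$ coefficients are independent, with $\cQ_p(\eta)\leq\kappa$ for some $0<\eta\leq1$. Let $R\geq1$ and $C\log A_p\leq\lambda\leq ca_p$.

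Then, outside an event of probability at most $e^{-\lambda}$, if $\max_i\|s^i\|_p\leq R$, the sections intersect properly in $U$ and
\[\big|\big\langle[s^1=\dots=s^k=0]-\gamma_p^k,\Phi\big\rangle\big|\leq CA_p^{k-1}\Big(\lambda+\log\frac R\eta\Big)\|\Phi\|_{\cC^2}\]
for all test forms $\Phi$ supported in $U$.
\end{Theorem}

Consider powers of one bundle, and i.i.d.\ coefficients of a nonconstant law with a finite moment of some positive order. Taking $\lambda$ and $\log R$ to be large multiples of $\log p$, we see that $p^{-k}([s_p^1=\dots=s_p^k=0]-\gamma_p^k)$ is almost surely $O(p^{-1}\log p)$. This is the speed found in \cite{DS} for the Fubini--Study measure.

These two theorems lead to our main result.

\begin{Theorem}\label{T3}
Assume (A1). Let $(L_p,h_p)=(L^p,h^p)$, where $c_1(L,h)\geq\varepsilon_0\omega$ for some $\varepsilon_0>0$, and fix $1\leq k\leq n$. If $k\geq2$, assume that $X$ is smooth and that $h$ is continuous outside an analytic set of dimension at most $n-k$. Let $\xi$ be a nonconstant complex random variable, and let $s^i_p=\sum_j\xi^{i,p}_jS^p_j$, $1\le i\le k$, where for each $p$ the coefficients are independent copies of $\xi$. Consider the statement
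\begin{equation}\label{e:U}
p^{-k}[s_p^1=\dots=s_p^k=0]\longrightarrow c_1(L,h)^k\quad\text{weakly on }X.
\end{equation}

(i) It holds in probability for every choice of orthonormal bases if and only if
\[\Prob(\log|\xi|>t)=o(t^{-n})\quad\text{as }t\to\infty.\]

(ii) Suppose that the coefficients are independent for different $p$. It holds almost surely for every choice of orthonormal bases if and only if $\E(\log^+|\xi|)^{n+1}<\infty$.

(iii) Suppose that $\xi_j^{i,p}=\xi^i_j$ does not depend on $p$. It holds almost surely for every choice of orthonormal bases if and only if $\E(\log^+|\xi|)^{n}<\infty$.
\end{Theorem}

The hypothesis on $h$ for $k\ge2$ is the one under which the limit of the expected current is identified in \cite{CM}. We do not treat $k\geq2$ on singular spaces.

The method also applies to the weighted orthogonal polynomials of \cite{BL,BDL}. Let $E\subset\C^n$ be compact and let $w$ be a continuous real function on $E$. Let $V$ be the upper envelope of the psh functions $u\leq\log^+|z|+O(1)$ on $\C^n$ with $u\leq w$ on $E$. A finite measure $\mu$ on $E$ is \emph{Bernstein--Markov} if $\sup_E|f|e^{-pw}\leq e^{o(p)}\|fe^{-pw}\|_{L^2(\mu)}$ uniformly for polynomials $f$ of degree at most $p$.

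\begin{Corollary}\label{C4}
Suppose that $V$ is finite and continuous and that $\mu$ is Bernstein--Markov. Form $f^1_p,\dots,f^k_p$, $1\le k\le n$, as in Theorem \ref{T3}, from any orthonormal basis of the polynomials of degree at most $p$ in $L^2(e^{-2pw}\mu)$. Then each of the three conditions on $\xi$ in Theorem \ref{T3} implies the corresponding convergence $p^{-k}[f_p^1=\dots=f_p^k=0]\to(dd^cV)^k$ on $\C^n$.
\end{Corollary}

The conditions in Theorem \ref{T3} originate in dimension one. Ibragimov and Zaporozhets \cite{IZ} found the condition in (iii) for Kac polynomials. After \cite{KZ,BD}, Dauvergne \cite{Da} proved the analogues of (i) and (iii) for unweighted orthogonal polynomials. In several variables, discrete coefficients were treated for monomial bases in \cite{Ba2,BB1}.

For general weights the closest results are the following two, both for $k=1$. Bloom, Dauvergne and Levenberg \cite{BDL}, following \cite{BBL}, proved the convergence in probability in Corollary \ref{C4} for Gram--Schmidt bases. Bayraktar and Bojnik \cite{BB2} recently proved almost sure convergence for continuous metrics on big line bundles. They assume a condition on the equilibrium measure, centered coefficients, and $\E|\xi|^{2+2/n}<\infty$ (a finite variance in the situation of (iii)).

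For $k\geq2$, the non-Gaussian results of \cite{Ba1,BG} need a density or a condition of type (B). The only discrete case known to us is that of random signs in the monomial basis, due to Bayraktar and \c Celik \cite{BC}.

Several of our tools are borrowed. Peak sections are built as in Demailly's approximation theorem \cite{D2}. Lemma \ref{L:sb} is a metric form of an observation of Odlyzko \cite{Od}, and Lemma \ref{L:cpt} is a uniform version of the Hartogs argument of \cite{BL,BD}. The bound \eqref{e:var} is in the spirit of \cite{DS}. The replacement of one section at a time is Lindeberg's method, and the use of a dominant coefficient to prove necessity goes back to \cite{IZ,Da}. The main new step is Proposition \ref{P:Z}. It bounds the $L^1$ norm of $\log|s|$ on an arbitrary subvariety, although the expectation of this norm may be infinite.

Section \ref{S:prel} contains preliminaries and Section \ref{S:peak} the construction of peak sections. Theorems \ref{T1} and \ref{T2} are proved in Sections \ref{S:one} and \ref{S:k}. Theorem \ref{T3} and Corollary \ref{C4} are proved in Section \ref{S:iid}.

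\section{Preliminaries}\label{S:prel}

The letters $C,c$ denote positive constants, independent of $p$, which may change from line to line.

\subsection{Resolution of singularities and reference metrics}
By \cite[Section 2.3]{CMM}, there is a resolution $\pi:Y\to X$ with $Y$ projective, which is biholomorphic outside $\Sigma=\pi^{-1}(X_{\rm sing})$. It can be chosen so that a large multiple of $\pi^*\omega$ minus the curvature of a smooth metric on $\cO(\Sigma')$ is K\"ahler, where $\Sigma'$ is an effective divisor with support $\Sigma$.

Fix an embedding $Y\subset\PP^N$. We give $\cO(1)$ the Fubini--Study metric $h_{\rm FS}$, and denote its curvature by $\Omega$. A multiple of the logarithm of the norm of the canonical section of $\cO(\Sigma')$ gives a quasi-psh function $\rho\leq0$, smooth outside $\Sigma$, with
\begin{equation}\label{e:rho}
\pi^*\omega+dd^c\rho\geq c\,\Omega.
\end{equation}
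If $X$ is smooth we take $Y=X$ and $\rho=0$. By normality, $L_p$ and $\pi^*L_p$ have the same sections, and we usually omit $\pi^*$.

Recall that for fixed $C$ the $C\Omega$-psh functions with supremum $0$ form a compact subset of $L^1(Y)$. This set is bounded in $L^2(Y)$, and its elements have uniformly bounded Lelong numbers \cite{GZ}. The next lemma takes the place of the domination hypothesis.

\begin{Lemma}\label{L:mass}
We have $\int_Y\pi^*c_1(L_p,h_p)\wedge\Omega^{n-1}\leq CA_p$.
\end{Lemma}

\begin{proof}
Suppose not, and normalize these currents to have mass $1$ with respect to $\Omega$. A subsequence converges to a positive closed current $T$ of mass $1$ which vanishes outside $\Sigma$. The class of $T$ lies in the real span of the classes $\pi^*c_1(L_p)$, since this span is finite dimensional. Hence $T=\pi^*\theta+dd^cv$, where $v$ is quasi-psh and locally on $X$ we have $\theta=dd^cg$ with $g$ smooth.

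The function $g+v$ is pluriharmonic on the regular part of its domain. As $X$ is normal, $\pm(g+v)$ extend as psh functions across $X_{\rm sing}$ \cite[Satz 4]{GR}, so they are locally bounded above. Thus $v$ is bounded and $T$ does not charge $\Sigma$. Then $T=0$, a contradiction.
\end{proof}

By the lemma, the classes $\pi^*c_1(L_p)/A_p$ are bounded. Choose a smooth metric $h_{0,p}$ on $\pi^*L_p$ with harmonic curvature form $\theta_p$. Then $-CA_p\Omega\leq\theta_p\leq CA_p\Omega$. After scaling $h_{0,p}$ we can write
\[h_p=h_{0,p}\,e^{-2A_p\phi_p},\qquad \sup_Y\phi_p=0.\]
We write $|\cdot|_0$ for the norm given by $h_{0,p}$, and by $h_{\rm FS}$ on twists. There is a constant $C_0$ such that $\phi_p$ and $A_p^{-1}\log|s|_0$ are $C_0\Omega$-psh, for all nonzero $s\in H_p$. In particular $s$ vanishes to order at most $CA_p$ at a given point. Therefore
\begin{equation}\label{e:dim}
d_p\leq CA_p^n,\qquad\text{and also}\quad a_p\leq CA_p\ \text{ by (A2)}.
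\end{equation}
Jensen's inequality gives the first of the estimates
\begin{equation}\label{e:up}
\int_X\log^+|s|_{h_p}\,\omega^n\leq C(1+\log^+\|s\|_p),\qquad \sup_Y|s|_0\leq e^{CA_p}\|s\|_p.
\end{equation}
The second follows from the first, from $|s|_0\leq|s|_{h_p}$, and from the compactness recalled above.

\subsection{Distance to a subspace}

\begin{Lemma}\label{L:sb}
Let $\xi_1,\dots,\xi_d$ be independent, with $\Prob(|\xi_j-z|\leq\eta)\leq\kappa$ for all $j$ and $z$. If $W\subset\C^d$ is a linear subspace of codimension $m$, then
\[\Prob\big(\dist((\xi_1,\dots,\xi_d),W)\leq\eta/\sqrt d\,\big)\leq\kappa^m.\]
\end{Lemma}

\begin{proof}
Write $W$ as the kernel of an $m\times d$ matrix, and multiply this matrix by the inverse of an $m\times m$ submatrix whose determinant has maximal modulus. By Cramer's rule, $W$ is then given by equations $x_j=\sum_{i\notin J}g_{ji}x_i$, $j\in J$, with $|J|=m$ and $|g_{ji}|\leq1$. On the event in question, $|\xi_j-\sum_{i\notin J}g_{ji}\xi_i|\leq\eta$ for all $j\in J$. Now condition on $(\xi_i)_{i\notin J}$.
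\end{proof}

\begin{Lemma}\label{L:semi}
Let $\mathcal N$ be a seminorm on a finite dimensional Hilbert space. Suppose that $\mathcal N\geq\vartheta\|\cdot\|$ on a subspace $E$ of dimension $m$, where $\vartheta>0$. Then there is a subspace $W$ of codimension $m$ such that $\dist(s,W)\leq m\,\mathcal N(s)/\vartheta$ for all $s$.
\end{Lemma}

\begin{proof}
By Auerbach's lemma, $(E,\mathcal N)$ has a basis $e_i$ of unit vectors whose dual functionals $e_i^*$ have norm one. Extend these by Hahn--Banach so that $|e_i^*|\leq\mathcal N$ everywhere, and let $W=\bigcap\ker e_i^*$. Then $s-\sum e_i^*(s)e_i\in W$ and $\|e_i\|\leq1/\vartheta$.
\end{proof}

\section{Peak sections}\label{S:peak}

We use two classical $L^2$ theorems. The first is due to Demailly \cite[Th\'eor\`eme 5.1]{D1}; see also \cite[Theorem 2.5]{CMM}. There is $b_0=b_0(Y,\Omega)$ such that, on a singular Hermitian line bundle with curvature at least $b_0\Omega$, every $\db$-closed $L^2$ form $g$ of type $(0,1)$ equals $\db u$ with $\int|u|^2\Omega^n\leq\int|g|^2\Omega^n$.

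The second is due to Ohsawa and Takegoshi \cite{OT}. If $\varphi$ is psh on a ball $B'\subset\C^n$ and $\varphi(x)>-\infty$, there is $f\in\cO(B')$ with $f(x)=e^{\varphi(x)}$ and $\int_{B'}|f|^2e^{-2\varphi}\leq C(B')$.

\begin{Lemma}\label{L:ext}
Let $B'=\{|z|<4\}\Subset Y\setminus\Sigma$ be a coordinate ball, and let $\ell$ be a linear form of norm one with no zeros on $\overline{B'}$. There are $C,c>0$ with the following property. Let $|x|<1$, let $1\leq K\leq ca_p$ be an integer, and let $f\in H^0(B',L_p)$ satisfy $\int_{B'}|f|^2_{h_p}\omega^n/n!\leq1$. Then there is $\tau\in H^0(Y,L_p\otimes\cO(-K))$ such that $\tau\ell^K-f$ vanishes to order greater than $K$ at $x$, and
\[\|\tau q\|_p\leq e^{CK}\sup_Y|q|\quad\text{for all }q\in H^0(Y,\cO(K)).\]
\end{Lemma}

\begin{proof}
Let $0\le\chi\le1$ be smooth, equal to $1$ for $|z|\leq2$ and supported in $\{|z|\leq3\}$. The function $\psi=\chi\log(|z-x|/4)$ is nonpositive, and $dd^c\psi\geq-C\Omega$ uniformly in $x$. On $L_p\otimes\cO(-K)$ consider the metric
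\[h'=h_p\otimes h_{\rm FS}^{-K}\,e^{-2bK\rho-2(n+K)\psi}.\]
If $bK\leq a_p$, then by \eqref{e:rho} its curvature is at least $(cb-C)K\Omega$. We fix $b$ so large that this is at least $b_0\Omega$, and require $K\leq a_p/b$.

On the support of $\db\chi$ the functions $\rho$, $\psi$ and $\log|\ell|$ are uniformly bounded. So we can solve $\db u=f\ell^{-K}\db\chi$ with $\int|u|_{h'}^2\Omega^n\leq e^{CK}$. Near $x$ the section $u$ is holomorphic and $|u|^2|z-x|^{-2(n+K)}$ is integrable, so $u$ vanishes to order greater than $K$. Put $\tau=\chi f\ell^{-K}-u$. The norm estimate follows from $\rho,\psi\leq0$ and $\omega^n\leq C\Omega^n$.
\end{proof}

Write $|F_p|_0=(\sum_j|S_j^p|_0^2)^{1/2}$. At each point this is the maximum of $|s|_0$ over the unit sphere of $H_p$.

\begin{Corollary}\label{C:peak}
For each compact subset of $Y\setminus\Sigma$ there are $C,c>0$ with the following property. If $x$ lies in this set and $1\leq K\leq ca_p$, there is $\tau\in H^0(Y,L_p\otimes\cO(-K))$ such that
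\[\|\tau q\|_p\leq\sup_Y|q|\ \text{ for all }q\in H^0(Y,\cO(K)),\qquad|\tau(x)|_0\geq e^{-CK}\max\big\{e^{A_p\phi_p(x)},|F_p(x)|_0\big\}.\]
\end{Corollary}

\begin{proof}
Cover the set by finitely many balls $\{|z|<1\}$ as in Lemma \ref{L:ext}. According to which term of the maximum is larger, take for $f$ a constant multiple of the Ohsawa--Takegoshi section, or a unit section of $H_p$ which is maximal at $x$. Then divide the resulting $\tau$ by $e^{CK}$.
\end{proof}

\section{Equidistribution for zeros of random holomorphic sections}\label{S:one}

\begin{Lemma}\label{L:cpt}
Given $\varepsilon>0$, there are $\delta_0>0$ and coordinate balls $B_i\Subset B_i'\Subset Y\setminus\Sigma$, $1\leq i\leq M$, with the following property. If $\phi,\psi$ are $C_0\Omega$-psh, $\sup\phi=0$, and
\[\int(\psi-\phi)^+\omega^n\leq\delta_0,\qquad\sup_{B_i'}\psi\geq\sup_{B_i}\phi-\delta_0\quad(1\leq i\leq M),\]
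then $\int|\psi-\phi|\,\omega^n\leq\varepsilon$.
\end{Lemma}

\begin{proof}
Choose a sequence of pairs of balls $B_i\Subset B_i'$ such that each point of $Y\setminus\Sigma$ lies in some $B_i$ with $B_i'$ arbitrarily small. If the lemma fails, there are counterexamples $\phi_j,\psi_j$ for $\delta_0=1/j$ and $M=j$. The first condition bounds $\sup\psi_j$ above, and the second bounds it below. So we may assume that $\phi_j\to\phi$ and $\psi_j\to\psi$ in $L^1$, with $\psi\leq\phi$. By the Hartogs lemma,
\[\sup_{\overline{B_i'}}\psi\geq\limsup_j\,\sup_{B_i'}\psi_j\geq\liminf_j\,\sup_{B_i}\phi_j\geq\sup_{B_i}\phi.\]
Shrinking the balls to a point and using upper semicontinuity, we get $\psi\geq\phi$ outside $\Sigma$. Hence $\psi_j-\phi_j\to0$ in $L^1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Take $\delta_0$ and the balls from Lemma \ref{L:cpt}, and define seminorms on $H_p$ by
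\[\mathcal N_i(s)=\exp\Big(-A_p\sup_{B_i}\phi_p\Big)\sup_{B_i'}|s|_0.\]
Fix $i$ and pick $x\in B_i$ with $\phi_p(x)\geq\sup_{B_i}\phi_p-\delta_0/8$. Let $K=\lfloor c'a_p\rfloor$, with $c'$ small, and let $\tau$ be given by Corollary \ref{C:peak}. Let $r$ be so small that the Euclidean ball $B(x,r)$ lies in $B_i'$.

Since $dd^c\log|\tau|_0\geq-CA_p\Omega$, the mean of $\log|\tau|_0$ over $B(x,r)$ is at least $A_p\phi_p(x)-CK-CA_pr^2$. If $q\in H^0(Y,\cO(K))$ and $\sup|q|=1$, then $K^{-1}\log|q|$ is $\Omega$-psh with supremum $0$. So the mean of $\log|q|$ is at least $-C(r)K$. We fix first $r$ and then $c'$ small, independently of $p$. Using $a_p\le CA_p$, we obtain
\[\mathcal N_i(s)\geq e^{-\delta_0A_p/2}\|s\|_p\quad\text{for all }s\in\tau\cdot H^0(Y,\cO(K)).\]
This subspace has dimension at least $K^n/n!$. In particular
\begin{equation}\label{e:dlow}
d_p\geq ca_p^n\quad\text{for large }p.
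\end{equation}

Lemma \ref{L:semi} gives a subspace $W_i$ of codimension at least $K^n/n!$ such that $\dist(s,W_i)\leq d_pe^{\delta_0A_p/2}\mathcal N_i(s)$. Let $\delta$ be small and $p$ large, and let $s$ satisfy the hypotheses of \eqref{e:det}. By \eqref{e:dim}, $\mathcal N_i(s)\geq e^{-\delta_0A_p}$ for all $i$. By \eqref{e:up}, $\int\log^+|s|_{h_p}\omega^n\leq\delta_0A_p$. Lemma \ref{L:cpt}, applied to $\psi=A_p^{-1}\log|s|_0$ and $\phi=\phi_p$, now gives \eqref{e:det}.

Assertion (ii) follows from Lemma \ref{L:sb}, since $\sqrt{d_p}\leq e^{\delta A_p/2}$ for large $p$.

For (i), apply (B) to a unit vector annihilating $W_i$. This gives
\[\sigma_p\big(\dist(s,W_i)\leq e^{-\delta A_p}\big)\leq C_p(\delta A_p)^{-\nu}.\]
Next, for fixed $a\in\C^{d_p}$ we have $|\langle a,u\rangle|\geq\|a\|/\sqrt{2d_p}$ for at least half of the unit vectors $u$. Averaging (B) over $u$ gives $\sigma_p(\|s\|_p>e^{\delta A_p})\leq2C_p(\delta A_p/2)^{-\nu}$ for large $p$. This proves the bound on $\sigma_p(\mathcal B_p)$.

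The almost sure conclusions of \cite[Theorem 1.1]{BCM} follow from the Borel--Cantelli lemma and the formula $[s=0]=c_1(L_p,h_p)+dd^c\log|s|_{h_p}$. Convergence in expectation follows from convergence in probability, because the currents $A_p^{-1}[s=0]$ have bounded mass.
\end{proof}

\section{Equidistribution for common zeros}\label{S:k}

In this section $X\subset\PP^N$ is a connected manifold of dimension $n$. Let $L$ be a line bundle on $X$ which has a smooth metric of curvature at most $A\Omega$, with $A\geq2$. Let $H\subset H^0(X,L)$ be a nonzero subspace with any Hermitian norm, and let $S_1,\dots,S_d$ be an orthonormal basis. We denote by $\Bs$ the base locus of $H$, and set
\[|F|=\Big(\sum_j|S_j|^2\Big)^{1/2},\qquad u_s=\log\frac{|s|}{|F|}\leq\log\|s\|.\]
In local frames we put $\gamma=dd^c\log|F|$. For $\Lambda\geq0$ we consider the following property.

\smallskip
$J(K_0,\Lambda)$: For all $x\notin\Bs$ and $1\leq K\leq K_0$ there is $\tau\in H^0(X,L\otimes\cO(-K))$ with $|\tau(x)|\geq e^{-\Lambda}|F(x)|$, such that $\tau q\in H$ and $\|\tau q\|\leq\sup_X|q|$ for all $q\in H^0(X,\cO(K))$.

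\smallskip
Fix $0<\kappa<1$, $0<\eta\leq1$ and $R\geq1$. A \emph{random section} will mean $s=\sum\xi_jS_j$, where the $\xi_j$ are independent and $\Prob(|\xi_j-z|\leq\eta)\leq\kappa$ for all $j$ and $z$.

\subsection{Random sections on a subvariety}

\begin{Proposition}\label{P:Z}
There is $C_1=C_1(N,\kappa)$ with the following property. Let $Z\subset X$ be an irreducible subvariety of dimension $m\geq1$ and degree $D$, not contained in $\Bs$. Let $\lambda\geq\log(4A^2D)$ be an integer, assume $J(C_1\lambda,\Lambda)$, and let $s$ be a random section. Outside an event of probability at most $e^{-\lambda}$, if $\|s\|\leq R$, then $s|_Z\not\equiv0$ and
\[\int_Z|u_s|\,\Omega^m\leq C_1DT,\qquad\text{where }T=\lambda+\Lambda+\log\frac{dR}\eta.\]
\end{Proposition}

\begin{proof}
For $\|s\|\leq R$ put $v=\log R-u_s\geq0$ and $I=\int_Zv\,\Omega^m$. It suffices to show that $I\leq CDT$. We will bound $v$ on most members of a family of small discs in $Z$. A variance estimate controls the remaining discs.

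\smallskip\noindent
\emph{Step 1: linear slices.} Let $G=(\PP^{N*})^m$ be the space of $m$-tuples $\bH=(H_1,\dots,H_m)$ of hyperplanes, with its invariant probability measure $\mu_G$. For generic $\bH$ let $\Psi(\bH)$ be the sum of $v$ over the $D$ points of $Z\cap H_1\cap\dots\cap H_m$. By Crofton's formula, $\int\Psi\,d\mu_G=I$. We claim that if $s|_Z\not\equiv0$, then
\begin{equation}\label{e:var}
\|\Psi-I\|_{L^2(\mu_G)}\leq CAD.
\end{equation}

Let $\widehat Z$ be a resolution of $Z$. Let $\mathcal I\subset\widehat Z\times G$ be the incidence manifold, with projections $\alpha$ to $\widehat Z$ and $\beta$ to $G$. The map $\alpha$ is a submersion, $\beta$ is generically finite, and $\Psi=\beta_*\alpha^*v$. On $\widehat Z$ we have $dd^cv=T_1-T_2$, where $T_1=dd^c\log|F|$ and $T_2=[\divi s]$ are positive and represent $c_1(L)$.

The currents $\beta_*\alpha^*T_i$ have degree $\Delta=\int_Zc_1(L)\wedge\Omega^{m-1}\leq AD$ on a line in any factor of $G$. Hence they equal $\Delta(\omega_G+dd^cv_i)$, where $\omega_G$ is the sum of the Fubini--Study forms and the $v_i$ are $\omega_G$-psh with mean zero. Thus $\Psi-I=\Delta(v_1-v_2)$. Such functions $v_i$ are uniformly bounded in $L^2$, which proves \eqref{e:var}.

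\smallskip\noindent
\emph{Step 2: a family of discs.} Choose a parameter $y=(H_1,\dots,H_{m-1},\ell_0,\ell_1)$ at random, independently of $s$. Here the hyperplanes are independent and uniform, and $(\ell_0,\ell_1)$ is an independent uniform orthonormal pair of linear forms. For each $t\in\C$ the tuple
\[\bH(t)=(H_1,\dots,H_{m-1},\{\ell_1=t\ell_0\})\]
has law $\mu_G$.

By Bertini's theorem, $Z\cap H_1\cap\dots\cap H_{m-1}$ is almost surely an irreducible curve of degree $D$, not contained in $\Bs$. Let $\Gamma$ be its normalization. Almost surely $t=\ell_1/\ell_0:\Gamma\to\PP^1$ has degree $D$. The genus of $\Gamma$ is at most $(D-1)(D-2)/2$, so by Riemann--Hurwitz $t$ has at most $D^2$ critical values. The measure $\gamma_\Gamma=dd^c\log|F|$ on $\Gamma$ has mass at most $AD$.

Let $r=(2(N+2)A^2D)^{-1}$, so that $\log(1/r)\leq C\lambda$. We call $y$ \emph{good} if the above generic conditions hold, no base point lies over $|t|=r$, and:
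\begin{itemize}
\item[(a)] $t$ has no critical value in $\{|t|\leq r\}$;
\item[(b)] $|\ell_0|\geq r$ at the $D$ points over $t=0$;
\item[(c)] $\int_\Gamma\log^+(r/|t|)\,d\gamma_\Gamma\leq1$.
\end{itemize}
Given the $H_i$ and the span of $\ell_0,\ell_1$, the coordinate $t$ of a fixed member of the pencil has the Fubini--Study distribution. So (a) fails with probability at most $D^2r^2$. By Markov's inequality, (c) fails with probability at most $ADr^2$. Given the $H_i$ and $\ell_1$, the form $\ell_0$ is uniform on the unit sphere of $\ell_1^\perp\cong\C^N$. So (b) fails with probability at most $NDr^2$. Altogether, $y$ is good with probability at least $1-1/(4A^2)$.

For good $y$ the $D$ sheets over $\{|t|\leq r\}$ are holomorphic discs $\bd:\{|z|\leq1\}\to Z$ with $t\circ\bd=rz$. Let $\mathbf m$ be the measure on discs obtained by choosing $y$ and, if it is good, one of its sheets uniformly. Its mass is at most $1$. By Crofton's formula, the distribution of the center $\bd(0)$ is dominated by $D^{-1}\Omega^m|_Z$. Let $\bar v(\bd)$ be the mean of $v\circ\bd$ over the unit circle.

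Fix such a disc and trivialize $\bd^*L$. Let $\mathfrak h$ be the harmonic extension of the boundary values of $\log|F\circ\bd|$, and $\mathfrak h^*$ a harmonic conjugate. For $s\in H$ put $\tilde s=(s\circ\bd)e^{-\mathfrak h-i\mathfrak h^*}$. This holomorphic function depends linearly on $s$. By the maximum principle, and by (c) and the Poisson--Jensen formula,
\begin{equation}\label{e:frame}
|\tilde s|\leq\|s\|,\qquad|\tilde s(0)|\geq e^{-1}\frac{|s|}{|F|}(\bd(0)).
\end{equation}
On the circle $|\tilde s|=e^{u_s\circ\bd}$. The Poisson kernel is at least $1/3$ for $|z|\leq1/2$. Hence, if $\|s\|\leq R$,
\begin{equation}\label{e:harn}
|\tilde s(z)|\leq Re^{-\bar v(\bd)/3}\quad\text{for }|z|\leq1/2.
\end{equation}

\smallskip\noindent
\emph{Step 3: several discs at once.} Fix an integer $b$ with $\kappa^b\leq e^{-3}$. For an integer $1\leq j\leq\lambda$ put $K=bj$ and $M=\lceil\lambda/j\rceil$, so that $\lambda\leq jM\leq2\lambda$. We take $C_1\geq2b$.

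Let $\varrho$ be the chordal distance on $\PP^N$. By Lelong's monotonicity formula, $Z$ has volume at most $CD\epsilon^{2m}$ in any ball of radius $\epsilon$. Hence $\int\varrho(x,\bd(0))^{-1}d\mathbf m(\bd)\leq C'$ for all $x$, where $C'\geq1$ depends only on $N$. Call discs $\bd_1,\dots,\bd_M$, with centers $x_a$, \emph{separated} if
\[\prod_{a'\neq a}\varrho(x_a,x_{a'})\geq\epsilon_0:=(2C'e^6)^{-\lambda}\quad\text{for every }a.\]
By Markov's inequality, the tuples which are not separated have $\mathbf m^{\otimes M}$-measure at most $M\epsilon_0(C')^{M}\leq e^{-6\lambda}$.

We claim that there is $C''=C''(N,\kappa)$ such that, with $T_j=C''j^2T$, every separated tuple satisfies
\begin{equation}\label{e:multi}
\Prob\big(\|s\|\leq R,\ \bar v(\bd_a)>T_j\text{ for all }a\big)\leq e^{-3jM}.
\end{equation}
Let $\mathcal J:H\to\C^{KM}$ record the Taylor coefficients of order less than $K$ of $\tilde s$ on each of the $M$ discs. We construct a right inverse of $\mathcal J$.

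Fix $a$, and let $\ell_0,\ell_1$ be the forms belonging to $\bd_a$. For $a'\neq a$ choose a linear form $\ell_{aa'}$ of norm one which vanishes at $x_{a'}$ and has $|\ell_{aa'}(x_a)|=\varrho(x_a,x_{a'})$. Let $\tau_a$ be given by property $J$ at $x_a$, for the degree $KM$. The sections
\[S_{a,i}=\tau_a\,\ell_0^{K-i}\ell_1^i\prod_{a'\neq a}\ell_{aa'}^K,\qquad0\leq i<K,\]
belong to $H$ and have norm at most $1$. They vanish to order at least $K$ at the centers of the other discs. On $\bd_a$ we have $\tilde S_{a,i}=(rz)^i\tilde S_{a,0}$. By \eqref{e:frame} and (b),
\[|\tilde S_{a,0}|\leq1,\qquad|\tilde S_{a,0}(0)|\geq\vartheta:=e^{-\Lambda-1}(r\epsilon_0)^K.\]
By induction on the order, the Taylor coefficients of $1/\tilde S_{a,0}$ of order less than $K$ are bounded by $(2/\vartheta)^K$.

It follows that $\mathcal J$ is onto, so $KM\leq d$. Moreover, each $e\in\C^{KM}$ has a preimage of norm at most $MK^2(2/(r\vartheta))^K\|e\|_\infty$. On the event in \eqref{e:multi}, Cauchy's inequalities and \eqref{e:harn} give $\|\mathcal Js\|_\infty\leq2^KRe^{-T_j/3}$. Therefore
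\[\dist(s,\ker\mathcal J)\leq d^2\Big(\frac4{r\vartheta}\Big)^KRe^{-T_j/3}\leq\frac\eta{\sqrt d}\]
for large $C''$, because $K\log(4/(r\vartheta))\leq Cj^2(\lambda+\Lambda)$. By Lemma \ref{L:sb} this has probability at most $\kappa^{KM}\leq e^{-3jM}$, which proves \eqref{e:multi}.

\smallskip\noindent
\emph{Step 4: conclusion.} Put $\Theta_j=\mathbf m\{\bar v>T_j\}$ if $\|s\|\leq R$, and $\Theta_j=0$ otherwise. By Fubini's theorem and Step 3,
\[\E\,\Theta_j^M\leq e^{-3jM}+e^{-6\lambda}\leq2e^{-3jM},\qquad\text{so}\quad\Prob(\Theta_j>e^{-j})\leq2e^{-2\lambda}.\]
Outside an event of probability at most $2\lambda e^{-2\lambda}\leq e^{-\lambda}$ we therefore have $\Theta_j\leq e^{-j}$ for all $1\le j\leq\lambda$. Fix such an $s$ with $\|s\|\leq R$. Then
\[\int_{\{\bar v\leq T_\lambda\}}\bar v\,d\mathbf m\leq T_1+\sum_{j<\lambda}e^{-j}T_{j+1}\leq CT.\]

Let $\mathcal G$ be the set of good $y$ all of whose sheets have $\bar v\leq T_\lambda$. Its complement has probability at most $1/(4A^2)+De^{-\lambda}\leq1/(2A^2)$. In particular $s|_Z\not\equiv0$, so $I<\infty$. Let $\overline\Psi(y)$ be the mean of $\Psi(\bH(t))$ over $|t|=r$. Since each $\bH(t)$ has law $\mu_G$, we get from \eqref{e:var} and the Cauchy--Schwarz inequality
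\[I=\E_y\big[\overline\Psi\,1_{\mathcal G}\big]+\E_y\big[\overline\Psi\,1_{\mathcal G^c}\big]\leq CDT+\frac I{2A^2}+\frac{CAD}{A}.\]
Hence $I\leq CDT$.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}
We prove a more general statement.

\begin{Theorem}\label{T:gen}
There is $C_2$, depending only on $X\subset\PP^N$ and $\kappa$, with the following property. Let $1\le k\le n$ and let $U\subset X$ be open with $\dim(\Bs\cap U)\leq n-k$. Let $\lambda\geq C_2\log A$, assume $J(C_2\lambda,\Lambda)$, and let $s^1,\dots,s^k$ be independent random sections. Outside an event of probability at most $e^{-\lambda}$, if $\max_i\|s^i\|\leq R$, the sections intersect properly in $U$ and
\[\big|\big\langle[s^1=\dots=s^k=0]-\gamma^k,\Phi\big\rangle\big|\leq C_2A^{k-1}T\,\|\Phi\|_{\cC^2}\]
for all test forms $\Phi$ supported in $U$. Here $T=\lambda+\Lambda+\log(dR/\eta)$.
\end{Theorem}

\begin{proof}
We define effective cycles inductively, starting from $Z(\emptyset)=X$. Let $Z(f^1,\dots,f^j)$ be the cycle $\divi(f^j)\cdot Z(f^1,\dots,f^{j-1})$ with its components in $\Bs$ removed. We call the tuple \emph{admissible} if at each step $f^j$ vanishes identically on no component. Then $\deg Z(f^1,\dots,f^j)\leq A^j\deg X$.

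If $j<k$, the removed components have dimension greater than $n-k$, so they do not meet $U$. Thus an admissible $k$-tuple intersects properly in $U$, and on $U$
\[[f^1=\dots=f^k=0]=\divi(f^k)\cdot Z(f^1,\dots,f^{k-1}).\]
This current has mass at most $A^k\deg X$. It does not depend on the order of the sections.

Let $g^1,\dots,g^k$ be standard Gaussian sections, independent of each other and of the $s^i$. Adjoining them to an admissible tuple almost surely gives an admissible tuple. At a point outside $\Bs$, $u_{g^j}$ is distributed as the logarithm of the modulus of a standard complex Gaussian. Hence, for a cycle $Z$ with no component in $\Bs$,
\[\E\int_Z|u_{g^j}|\,\Omega^{\dim Z}\leq C\deg Z,\qquad\E[\divi(g^j)\cdot Z]=\gamma\wedge[Z].\]
By induction and Fubini's theorem, $\E[g^1=\dots=g^k=0]=\gamma^k$ on $U$; compare \cite[Theorem 1.2]{CM}. Set
\[\mathcal Z_j=[s^1=\dots=s^j=g^{j+1}=\dots=g^k=0],\qquad Y_j=Z(s^1,\dots,s^{j-1},g^{j+1},\dots,g^k).\]
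The cycle $Y_j$ is independent of $s^j$ and $g^j$. If neither of these vanishes on a component of $Y_j$, the Lelong--Poincar\'e formula gives
\begin{equation}\label{e:swap}
\mathcal Z_j-\mathcal Z_{j-1}=dd^c\big((u_{s^j}-u_{g^j})[Y_j]\big)\quad\text{on }U.
\end{equation}

We apply Proposition \ref{P:Z} to $s^j$, conditionally on the other sections and with $\lceil2\lambda\rceil$ in place of $\lambda$. We do so on each component of $Z(s^1,\dots,s^{j-1})$ and on each component of $Y_j$. Each of these cycles has at most $A^{k-1}\deg X$ components. We obtain an event $\mathcal E$, of probability at most $CA^{k-1}e^{-2\lambda}$, outside which $\max_i\|s^i\|\leq R$ implies that $(s^1,\dots,s^k)$ is admissible and
\[\int_{Y_j}|u_{s^j}|\,\Omega^{n-k+1}\leq CA^{k-1}T\quad\text{for all }j.\]
By Markov's inequality, $\Prob(\mathcal E\mid s^1,\dots,s^k)\leq1/A$ outside an event of probability at most $CA^ke^{-2\lambda}\leq e^{-\lambda}$.

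Fix such $s^1,\dots,s^k$, of norm at most $R$. They form an admissible tuple. We average over the Gaussian sections, using \eqref{e:swap} outside $\mathcal E$ and the mass bound on $\mathcal E$:
\[|\langle\mathcal Z_k-\gamma^k,\Phi\rangle|\leq\sum_{j=1}^k\E_g|\langle\mathcal Z_j-\mathcal Z_{j-1},\Phi\rangle|\leq C\Big(A^{k-1}T+A^{k-1}+\frac{A^k}A\Big)\|\Phi\|_{\cC^2}.\qedhere\]
\end{proof}

To deduce Theorem \ref{T2}, take $H=H_p$ and $A=CA_p$. Since $X$ is smooth, Corollary \ref{C:peak} gives $J(K_0,CK_0)$ for $K_0\leq ca_p$. So we may take $\Lambda=C\lambda$. Finally $\log d_p\leq C\log A_p$ by \eqref{e:dim}. \qed

\section{Random holomorphic sections with i.i.d.\ coefficients}\label{S:iid}

In the first two subsections we work in the setting of Theorem \ref{T3}. By \eqref{e:dim} and \eqref{e:dlow}, $cp^n\leq d_p\leq Cp^n$ for large $p$. We may take $h_{0,p}=h_0^p$, where $h=h_0e^{-2\phi}$ and $\sup\phi=0$. Put $\zeta=\log^+|\xi|$ and $G(t)=\Prob(\zeta>t)$. The currents in \eqref{e:U} have bounded mass, so their weak convergence is metrizable.

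\subsection{Proof of Theorem \ref{T3}: sufficiency}\label{SS:suff}
In each of the three cases,
\begin{equation}\label{e:norm}
p^{-1}\log^+\|s_p^i\|_p\to0
\end{equation}
in the required sense. Indeed, for every $\epsilon>0$ we have $d_pG(\epsilon p)\to0$ in case (i), and $\sum_pd_pG(\epsilon p)<\infty$ in case (ii). In case (iii), $\sum_jG(\epsilon j^{1/n})<\infty$, so almost surely $\log^+|\xi^i_j|=o(j^{1/n})$.

Since $\xi$ is nonconstant, there are $\eta>0$ and $\kappa<1$ with $\cQ_p(\eta)\leq\kappa$ for all $p$. If $k=1$, the bound in Theorem \ref{T1}(ii) is summable. Together with \eqref{e:norm}, this shows that $p^{-1}\log|s^1_p|_{h^p}\to0$ in $L^1$, which gives \eqref{e:U}.

Let $k\geq2$, and let $\Sigma_h$ be the analytic set outside which $h$ is continuous. Corollary \ref{C:peak} with $K=1$ shows that $P_p\geq c$ outside $\Sigma_h$ for large $p$. In particular $\Bs_p\subset\Sigma_h$. The submean value inequality and the continuity of $h$ then show that $p^{-1}\log P_p\to0$ locally uniformly outside $\Sigma_h$. By \cite[Theorem 1.1]{CM}, this convergence and the bound $\dim\Sigma_h\leq n-k$ imply $p^{-k}\gamma_p^k\to c_1(L,h)^k$ on $X$.

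Now apply Theorem \ref{T2} with $U=X$, $\lambda=\sqrt p$ and $R=e^{\epsilon p}$. The exceptional probabilities are summable, and the error is at most $C(\epsilon+o(1))p^k\|\Phi\|_{\cC^2}$. By \eqref{e:norm}, and since $\epsilon$ is arbitrary, \eqref{e:U} follows.

\subsection{Proof of Theorem \ref{T3}: necessity}
Write $\xi_j$ for the coefficients of $s^1_p$, and let $J_p=\{j:d_p/2<j\leq d_p\}$. For $M>0$ let $\mathcal D_p(M)$ be the event that some $j\in J_p$ satisfies
\[|\xi_j|>e^{Mp}\max\big\{1,\ |\xi_i|:i\leq d_p,\ i\neq j\big\}.\]

\begin{Lemma}\label{L:dom}
Let $M>0$. If the condition on $\xi$ in (i) fails, then $\limsup_p\Prob(\mathcal D_p(M))>0$. If the condition in (ii) or (iii) fails, then in the corresponding model $\mathcal D_p(M)$ occurs infinitely often with positive probability.
\end{Lemma}

\begin{proof}
For every $t\geq0$,
\begin{equation}\label{e:D}
\Prob(\mathcal D_p(M))\geq\tfrac12d_p\,G(t+Mp)\,(1-G(t))^{d_p}.
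\end{equation}
Suppose that $G(t)$ is not $o(t^{-n})$, and let $t_p=\min\{t\geq0:G(t)\leq p^{-n}\}$. If $t_{2p}>t_p+Mp$ for infinitely many $p$, then $G(t_p+Mp)>(2p)^{-n}$ for these $p$, and we use \eqref{e:D} with $t=t_p$. Otherwise, summing over dyadic scales gives $t_p\leq C'p$. We then use \eqref{e:D} with $t=C'p$, noting that $\limsup p^nG((C'+M)p)>0$. This proves the first assertion.

For the second assertion we may now assume $G(t)=o(t^{-n})$. Then \eqref{e:D} with $t=p$ gives $\Prob(\mathcal D_p(M))\geq cp^nG((M+1)p)$. The sum of these bounds diverges if $\E\zeta^{n+1}=\infty$. In case (ii) the second Borel--Cantelli lemma applies.

In case (iii), choose an integer $b$ with $d_{bp}\geq2d_p$ for large $p$, and consider $p=b^l$ with $l$ large. The sets $J_p$ are then disjoint. Let $\mathcal E_l$ be the event that exactly one $j\in J_p$ has $|\xi_j|>e^p$, and that this $j$ has $|\xi_j|>e^{(M+1)p}$. Let $\mathcal F_l$ be the event that $|\xi_i|\leq e^p$ for all $i\leq d_p/2$. Then $\mathcal E_l\cap\mathcal F_l\subset\mathcal D_p(M)$.

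The $\mathcal E_l$ are independent, and $\Prob(\mathcal E_l)\geq cb^{ln}G((M+1)b^l)$. The sum of these bounds diverges because $\E\zeta^n=\infty$. Also $\Prob(\mathcal F_l)\geq1/2$, and $\mathcal F_l$ is independent of $(\mathcal E_{l'})_{l'\geq l}$. Splitting according to the last $l\in[l_0,l_1]$ for which $\mathcal E_l$ occurs, we get
\[\Prob\Big(\bigcup_{l=l_0}^{l_1}\mathcal E_l\cap\mathcal F_l\Big)\geq\frac12\,\Prob\Big(\bigcup_{l=l_0}^{l_1}\mathcal E_l\Big)\longrightarrow\frac12\quad\text{as }l_1\to\infty.\]
So $\mathcal E_l\cap\mathcal F_l$ occurs infinitely often with probability at least $1/2$.
\end{proof}

We now construct bases and a number $M$ such that \eqref{e:U} fails along every sequence of $p$ for which $\mathcal D_p(M)$ occurs. By Lemma \ref{L:dom} this proves necessity in (ii) and (iii). It also does so in (i), since convergence in probability implies almost sure convergence along a subsequence of any given subsequence.

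Fix $x_0\in X_{\rm reg}$ with $\phi(x_0)>-\infty$. If $k\geq2$, take $x_0\notin\Sigma_h$. Fix a frame $e$ of $L$ and coordinates $z$ centered at $x_0$. Let $K=\lfloor c'p\rfloor$, with $c'$ so small that the results of Section \ref{S:peak} apply and $\binom{K+n}n\leq d_p/2$. We define a subspace $E_p\subset H_p$ of dimension at least $d_p/2$, and a linear functional on $E_p$ of norm at least $e^{-Cp}$.

If $k=1$, let $E_p$ consist of the sections vanishing to order at least $K$ at $x_0$. The functional is evaluation, in a unit frame for $h_0^p$, at a fixed point $x_1\in X_{\rm reg}\setminus\{x_0\}$ with $\phi(x_1)>-\infty$. Its norm is bounded below by testing on $\tau\ell^K$. Here $\tau$ is given by Corollary \ref{C:peak} at $x_1$, and $\ell$ is a linear form with $\ell(x_0)=0\neq\ell(x_1)$.

If $k\geq2$, let $E_p$ consist of the sections of the form $(a+O(|z|^K))e^{\otimes p}$ with $a\in\C$. The functional is $a$. Its norm is bounded below by Lemma \ref{L:ext}, applied to $f=\exp(-Cp)\,e^{\otimes p}$ on a ball where $h$ is continuous.

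In both cases $E_p$ has an orthonormal basis on which the functional is constant, of modulus at least $e^{-Cp}/\sqrt{d_p}$. We choose an orthonormal basis of $H_p$ whose elements $S^p_j$, $j\in J_p$, belong to this basis of $E_p$.

Suppose that $\mathcal D_p(M)$ occurs with the index $j$, and put $f_p=s_p^1/\xi_j$. Then $\|f_p-S^p_j\|_p\leq\sqrt{d_p}\,e^{-Mp}$. By \eqref{e:up} and the Schwarz lemma, there is a ball $B_M$ around $x_0$, independent of $p$, on which for large $p$
\begin{equation}\label{e:ball}
\big|f_p/e^{\otimes p}-c_p\big|\leq\exp((C-M)p).
\end{equation}
Here $c_p=0$ if $k=1$, and $|c_p|\geq e^{-Cp}$ if $k\geq2$. The constant $C$ does not depend on $M$.

If $k\geq2$ and $M>2C$, then $s^1_p$ has no zeros in $B_M$. So the current in \eqref{e:U} vanishes on $B_M$, whereas $c_1(L,h)^k\geq\varepsilon_0^k\omega^k$ there.

If $k=1$ and $M$ is large, the functions $\psi_p=p^{-1}\log|f_p|_0$ satisfy $\psi_p\leq C$ on $Y$, $\psi_p(x_1)\geq-C$, and $\psi_p\leq C-M$ on $B_M$. A subsequence converges in $L^1$ to a quasi-psh function $\psi$ with $\sup\psi\geq-C$ and $\psi(x_0)\leq C-M$. If \eqref{e:U} held along this subsequence, $\psi-\phi$ would be pluriharmonic on $X_{\rm reg}$. It would then be constant, since $X$ is normal, compact and connected. The constant is $\sup\psi$, so $\phi(x_0)\leq2C-M$. This is false for large $M$, and the proof of Theorem \ref{T3} is complete. \qed

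\subsection{Proof of Corollary \ref{C4}}
The function $V-\frac12\log(1+|z|^2)$ is bounded. So $V$ defines a semipositive metric $h$ on $\cO(1)\to\PP^n$ with locally bounded weights. Let $H=H^0(\PP^n,\cO(p))$ carry the norm of $L^2(e^{-2pw}\mu)$. By the definition of $V$, we have $|f|\leq e^{pV}\sup_E|f|e^{-pw}$ for $f\in H$. The Bernstein--Markov property then gives $|F|_{h^p}\leq e^{o(p)}$ on $\C^n$, hence on $\PP^n$.

Let $m=\lceil p^{2/3}\rceil$ and $h_p=h^{p-m}\otimes h_{\rm FS}^m$. These metrics satisfy (A2) with $a_p=m$, and $h_p=e^{O(m)}h^p$. Since $V$ is continuous and $V\leq w$ on $E$, the submean value inequality on small balls centered on $E$ gives $\|f\|_H\leq e^{o(p)}\|f\|_p$. So, by Corollary \ref{C:peak}, for every $x\in\PP^n$ and $1\le K\leq cm$ there is $\tau$ with
\[\|\tau q\|_H\leq\sup|q|,\qquad|\tau(x)|_{h^p\otimes h_{\rm FS}^{-K}}\geq e^{-o(p)},\]
uniformly in $x$ and $K$. Thus $H$ has property $J(cm,\Lambda)$ with $\Lambda=o(p)$.

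Taking $K=1$ also shows that $p^{-1}\log|F|\to V$ uniformly on $\C^n$. Hence $p^{-k}\gamma^k\to(dd^cV)^k$, by the continuity of these products under uniform convergence \cite{D3}. We conclude as in Section \ref{SS:suff}, using \eqref{e:norm} and Theorem \ref{T:gen} with $A=p$, $\lambda=\sqrt p$ and $R=e^{\epsilon p}$. \qed

\end{document}
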